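\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal N}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\res}{{\restriction}}
\newcommand{\we}{{}^\frown}
\newcommand{\bw}{\bar w}
\newcommand{\bs}{\bar s}
\newcommand{\bx}{\bar x}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}

\begin{document}

\title{On $\sigma$-boundedness and superperfect independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the superperfect dichotomy of Kanovei, Sabok and Zapletal from equivalence relations to matroids. Given countably many Borel matroids on the Baire space, an analytic set either is covered by a $\sigma$-compact set and countably many flats of finite rank, or has a superperfect subset independent in all the matroids. The corresponding dichotomy for flats of rank at most $d$ holds for $d=1,2$ and fails for every finite $d\ge3$. For coanalytic matroids, the cases of rank two and of unrestricted finite rank are independent of ZFC. A version for all ordinal definable matroids holds in the Solovay model.
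\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A subset of the Baire space $\N=\omega^\omega$ is \emph{$\sigma$-bounded} if countably many compact sets cover it. By theorems of Saint~Raymond \cite{SR} and Kechris \cite{Ke1}, an analytic set which is not $\sigma$-bounded contains a \emph{superperfect} set, that is, a closed copy of $\N$. Kanovei, Sabok and Zapletal \cite[Section 11]{Kan} combined this with Silver's dichotomy \cite{Sil}. They showed that, given finitely many Borel equivalence relations, an analytic set either is covered by a $\sigma$-bounded set and countably many equivalence classes, or has a superperfect subset whose points are pairwise inequivalent in each relation. The case of one relation is due to Zapletal (see \cite{Kan,KSZ}), and the proof rests on a free set theorem of Solecki and Spinas \cite{SS}.

An equivalence relation is the simplest kind of \emph{matroid}: a set is independent if its points are pairwise inequivalent, and the classes are the flats of rank one. Linear and algebraic independence give matroids in which dependence involves arbitrarily many points. For a matroid on $\N$, a set $A\subseteq\N$ and $d\in\{1,2,\dots,\infty\}$, consider two incompatible conditions:
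\begin{enumerate}
\item[(I)] $A$ is covered by a $\sigma$-bounded set and countably many flats of finite rank at most $d$;
\item[(II)] there is a superperfect $P\subseteq A$ in which any $d+1$ distinct points (any finitely many, if $d=\infty$) are independent.
\end{enumerate}
Our main result determines the range of this dichotomy.
\begin{quote}
\emph{One of {\rm(I)}, {\rm(II)} holds for every Borel matroid and every analytic set $A$ if and only if $d=1$, $d=2$ or $d=\infty$.}
\end{quote}

The positive part (Theorem~\ref{main}) is effective, and it applies to countably many matroids at once, each with its own $d$. For finite $d\ge3$ it still gives (II) unless $A$ is covered as in (I) with flats of rank at most $d(d+1)^{d-1}$. The negative part is Theorem~\ref{ex1}. For coanalytic matroids the cases $d=2$ and $d=\infty$ follow from $\MA$ and fail in $L$ (Theorem~\ref{ex2}). The case $d=1$, our first and easiest step, needs no extra axiom. It covers the countable families and the coanalytic relations asked about in \cite[Section 11]{Kan}.

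For perfect sets such results are known. Van Engelen, Kunen and Miller \cite{EKM} proved that a plane analytic set not covered by countably many lines has a perfect subset with no three points collinear; see \cite{BM} for a general approach. The usual tool, Mycielski's theorem, fails for superperfect sets. Brendle \cite[\S5]{Br} found a meager binary relation, and also a Borel function of three variables, with no superperfect free set. On the positive side, Spinas \cite{Sp} proved that Borel functions of two variables have superperfect free sets, together with a Ramsey theorem for pairs. The difficulty beyond pairs is that the order in which three branches of a superperfect tree take large values can code any real, as in Veli\v ckovi\'c and Woodin \cite{VW}. We have to deal with all such orders.

Sections \ref{basic} and \ref{one} set up the method, which uses an idempotent ultrafilter in the manner of Galvin and Glazer. If dependent tuples cannot be avoided, then there is a strategy producing them. We run several copies of this strategy so that too many generic points fall into one flat. This is done for lines in Section~\ref{two}. For arbitrary rank the copies are placed on a grid, and are synchronized by a combinatorial lemma on words (Sections \ref{prog} and \ref{all}). The dichotomy is derived in Section~\ref{thm}. Counterexamples follow in Section~\ref{cex}. Section~\ref{sol} treats the Solovay model and answers a question of \cite[Section 15]{Kan}.

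\section{Preliminaries}

Strings are elements of $\omega^{<\omega}$. Their concatenation is written $uv$, and $\N_u=\{x\in\N:u\subset x\}$. A set is \emph{bounded} if its closure is compact. A nonempty tree $T\subseteq\omega^{<\omega}$ is \emph{superperfect} if every node extends to a branching node and every branching node has infinitely many immediate successors. Its body $[T]$ is then superperfect, and every superperfect set includes such a body. We call $T$ \emph{even} if $k$ is even whenever $u$ is a branching node and $uk\in T$.

A \emph{matroid} on $\N$ is a nonempty family of finite sets, called \emph{independent}, which is closed under subsets and has the exchange property: if $X,Y$ are independent and $|X|<|Y|$, then $X\cup\{y\}$ is independent for some $y\in Y\setminus X$. A tuple is independent if its terms are distinct and form an independent set. A matroid is Borel, $\Pi^1_1$, etc., if the set of its \emph{dependent} tuples is.

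The \emph{rank} of a set is the supremum of the sizes of its independent subsets. For finite $X$, let $\cl(X)$ be the set of all $y$ such that $X\cup\{y\}$ and $X$ have the same rank. By a \emph{flat} we always mean a set of this form, so flats have finite rank. A \emph{$d$-flat} is a flat of rank at most $d$. A set is \emph{$d$-free} if all its finite subsets of size at most $d+1$ are independent. Here $d=\infty$ is allowed. A $d$-free set meets each $d$-flat in a finite set.

A tuple $(x_1,\dots,x_{m+1})$ is \emph{spanned} if $x_{m+1}\in\cl(x_1,\dots,x_m)$. An infinite set is $m$-free iff it contains no spanned $(m+1)$-tuple of distinct points.

The \emph{pullback} of a matroid by a map $g$ consists of the finite sets which $g$ maps injectively onto independent sets. It is a matroid, and each of its $d$-flats is the preimage of a $d$-flat.

Induction on $d$ and the Kuratowski--Ulam theorem give the following.

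\begin{fact}\label{KU}
Let $d<\infty$. If all $d$-flats of a coanalytic matroid are meager, then there are open dense sets $O_0\supseteq O_1\supseteq\cdots$ in $\N^{d+1}$ whose intersection consists of independent tuples.\qed
\end{fact}

\section{Some basic facts on ultrafilter trees}\label{basic}

Let $W$ be the semigroup of nonempty strings. For $X\subseteq W$ put $u^{-1}X=\{w\in W:uw\in X\}$. A subset of $W$ is \emph{open dense} if it is closed under extensions and contains an extension of every string. Call an ultrafilter $p$ on $W$ \emph{suitable} if
\begin{enumerate}
\item[(1)] $p$ is idempotent, that is, $X\in p$ implies $\{u:u^{-1}X\in p\}\in p$;
\item[(2)] $p$ contains all open dense sets, and all the sets $\{w:w(0)\text{ is even and}>k\}$.
\end{enumerate}
The sets in (2) have the finite intersection property and are closed under extensions. So the ultrafilters satisfying (2) form a nonempty closed subsemigroup of $\beta W$. It contains an idempotent by the Ellis--Numakura lemma \cite[Theorem 2.5]{HS}. \emph{Fix a suitable $p$.}

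Every $X\in p$ is \emph{somewhere dense}: there is a string $q$ each extension of which has an extension in $X$. Indeed, otherwise the strings with no extension in $X$ form an open dense set disjoint from $X$.

\begin{lemma}\label{move}
If $O\subseteq\N^k$ is open dense, $u_1,\dots,u_k$ are strings and $X_1,\dots,X_k\in p$, then there are $w_j\in X_j$ with $\prod_j\N_{u_jw_j}\subseteq O$.
\end{lemma}
\begin{proof}
Let $X_j$ be dense above $q_j$. Extend the $q_j$ to $q'_j$ so that $\prod_j\N_{u_jq'_j}\subseteq O$, and then extend each $q'_j$ into $X_j$.
\end{proof}

A \emph{$p$-tree} is a nonempty tree $S\subseteq W^{<\omega}$ such that $S(t)=\{w:t\we w\in S\}\in p$ for all $t\in S$. A set $B\subseteq W^\omega$ is \emph{large} if it includes the body of a $p$-tree, and \emph{small} if its complement is large. Large sets form a proper filter. For $t\in W^{<\omega}$ let $B_t=\{\bw:t\we\bw\in B\}$. We call $B$ \emph{null} if every $B_t$ is small, and \emph{measurable} if every $B_t$ is large or small.

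If $\bw=(w_i)\in W^\omega$ and $a\subseteq\omega$, then $w_a$ is the concatenation of the $w_i$, $i\in a$, in increasing order. It is a point of $\N$ when $a$ is infinite. A \emph{condensation} of $\bw$ is a sequence $(w_{a_0},w_{a_1},\dots)$, where the $a_i$ are finite and nonempty, and $\max a_i<\min a_{i+1}$. Finite condensations of finite or infinite sequences are defined in the same way.

\begin{lemma}\label{large}
\begin{enumerate}
\item[\rm(i)] If $B^t$ is large for each $t\in W^{<\omega}$, then so is the set of all $\bw$ such that $(w_i,w_{i+1},\dots)\in B^{\bw\res i}$ for every $i$.
\item[\rm(ii)] A countable union of null sets is null.
\item[\rm(iii)] If $B$ is large, then so is the set of those $\bw$ all of whose condensations are in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose a $p$-tree for each $B^t$. At any node, only finitely many of these trees restrict the next term, and each restricts it to a set in $p$.

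(ii) Let $Z=\bigcup_kZ^k$ with $Z^k$ null. Applying (i) to the complements of the sets $(Z^0\cup\dots\cup Z^{|t|})_t$ shows that $Z$ is small. The same applies to each $Z_t$.

(iii) For $X\in p$ let $X^\star=\{u\in X:u^{-1}X\in p\}$. Then $X^\star\in p$, and $u^{-1}X^\star\in p$ for all $u\in X^\star$ \cite[Lemma 4.14]{HS}. Hence there is a $p$-tree $S$ with $[S]\subseteq B$ such that $u^{-1}S(t)\in p$ whenever $u\in S(t)$. Let $S'$ consist of the finite sequences all of whose condensations lie in $S$. For $t\in S'$, we have $t\we w\in S'$ provided that $w\in S(c)$ for every condensation $c$ of $t$, and $w\in u^{-1}S(c)$ for every condensation $c\we u$ of $t$. These are finitely many sets in $p$, so $S'$ is a $p$-tree.
\end{proof}

We use the ultra-Ellentuck theorem, which holds for any nonprincipal ultrafilter on a countable discrete set; see \cite[Chapter 7]{To} and also \cite{Lo}. (It is usually stated for increasing sequences. With respect to any enumeration of $W$, these form a large set.)

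\begin{fact}\label{UE}
The measurable sets form a $\sigma$-algebra containing all analytic subsets of $W^\omega$.\qed
\end{fact}

The next lemma turns the existence of witnesses into a strategy which announces the $i$th letter of a witness before it sees $w_i$.

\begin{lemma}\label{select}
Let $\Lambda$ be finite, and let $R\subseteq W^\omega\times\Lambda^\omega$ be an analytic set whose projection to $W^\omega$ is not small. Then there are a $p$-tree $S$ and a map $\sigma:S\to\Lambda$ such that $\bigl(\bw,(\sigma(\bw\res i))_{i<\omega}\bigr)\in R$ for all $\bw\in[S]$.
\end{lemma}
\begin{proof}
The projection is large by Fact~\ref{UE}. By the Jankov--von Neumann theorem \cite[18.1]{Ke2}, there is a measurable $f:W^\omega\to\Lambda^\omega$ which uniformizes $R$ on it. For each $t$ choose $\sigma(t)$ so that $B^t=\{\bw:f(t\we\bw)(|t|)=\sigma(t)\}$ is large. Apply Lemma~\ref{large}(i) and intersect the resulting set with the projection.
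\end{proof}

\section{Avoidable relations and the case of rank one}\label{one}

A \emph{$k$-labelling} is a sequence $\lambda\in\{0,\dots,k\}^\omega$ taking each of the values $1,\dots,k$ infinitely often. Given also strings $\bs=(s_1,\dots,s_k)$ and $\bw\in W^\omega$, let $\bx(\bs,\bw,\lambda)$ be the tuple of points
$$x_j=s_j\,w_{\lambda^{-1}(j)},\qquad j=1,\dots,k.$$
Thus $\lambda$ distributes the strings $w_i$ among $k$ points, discarding those labelled $0$.

\begin{definition}
For $C\subseteq\N^k$, let $B(C,\bs)$ be the set of all $\bw$ such that $\bx(\bs,\bw,\lambda)\in C$ for some $k$-labelling $\lambda$. Put $B(C)=\bigcup_{\bs}B(C,\bs)$. The relation $C$ is \emph{avoidable} if every $B(C,\bs)$ is small.
\end{definition}

Each $B(C,\bs)_t$ is covered by finitely many sets $B(C,\bs')$. So if $C$ is avoidable, then $B(C)$ is null by Lemma~\ref{large}(ii).

Let $E\subseteq W^\omega$ be the large set of all $\bw$ such that the numbers $w_i(0)$ are even and strictly increasing.

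\begin{lemma}\label{tree}
For each $\bw\in E$ there is an even superperfect tree $T$ such that, whenever $\bw\notin B(C)$, no tuple of distinct points of $[T]$ belongs to $C$.
\end{lemma}
\begin{proof}
Fix an injection $\iota:\omega^{<\omega}\to\omega$ increasing along branches, and put $X_a=\{\iota(a\res i):i<\omega\}$ for $a\in\N$. Since $\bw\in E$, the points $w_{X_a}$ form the body of an even superperfect tree. Any finitely many of the sets $X_a$ are pairwise disjoint above some number. Hence every tuple of distinct branches has the form $\bx(\bs,\bw,\lambda)$.
\end{proof}

\begin{proposition}\label{rank1}
If all $1$-flats of a coanalytic matroid are meager, then the set $C$ of spanned pairs is avoidable.
\end{proposition}
\begin{proof}
Fix $\bs$, and let $\lambda$ be $1212\ldots$ or $2121\ldots$. The set $B^\lambda=\{\bw:\bx(\bs,\bw,\lambda)\in C\}$ is a Boolean combination of analytic sets, so it is large or small. Suppose it includes $[S]$ for a $p$-tree $S$. Build two branches of $S$ together. At the positions labelled $1$ give them the same term. At the $i$th position labelled $2$ apply Lemma~\ref{move} to the set $O_i$ of Fact~\ref{KU}. This gives $(x,y),(x,y')\in C$ with $(y,y')$ independent, although $y,y'\in\cl(x)$.

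Thus both sets $B^\lambda$ are small. Every $\bw\in B(C,\bs)$ has a condensation in one of them, because two disjoint infinite subsets of $\omega$ split into alternating finite blocks. It remains to apply Lemma~\ref{large}(iii).
\end{proof}

For three or more points, labellings have no such normal form, and we use Lemma~\ref{select} instead. In each application, $\sigma(t)$ will consist of a label $\lambda(t)$ for the position $|t|$ and some further information. With $\bs$ fixed, we write $x_j(t)$ for the string $s_j$ followed by all the $t(i)$ with $\lambda(t\res i)=j$. Along a branch of $S$ these strings converge to the point $x_j$.

\section{The case of rank two}\label{two}

In this section we fix a coanalytic matroid whose $2$-flats are meager, and sets $O_i\subseteq\N^3$ as in Fact~\ref{KU}.

When applying Lemma~\ref{select} here, we attach to each position its label and also the first label from $\{1,2\}$ which occurs strictly after it. We obtain values $\sigma(t)=(\lambda(t),\nu(t))$. Put $e(t)=\lambda(t)$ if $\lambda(t)\in\{1,2\}$, and $e(t)=\nu(t)$ otherwise. Then, on every branch through $t$, the next of $x_1,x_2$ to grow is $x_{e(t)}$. Note that $e(t\we w)=\nu(t)$.

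Call a $4$-labelling \emph{separated} if between any position labelled $1$ and any later position labelled $2$ there is a position labelled $3$ or $4$.

\begin{lemma}\label{sep}
Let $C\subseteq\N^4$ be analytic, with $x_3,x_4\in\cl(x_1,x_2)$ for all $\bx\in C$. Then for each $\bs$, the set of those $\bw$ for which $\bx(\bs,\bw,\lambda)\in C$ for some separated $\lambda$ is small.
\end{lemma}
\begin{proof}
Otherwise take $S,\lambda,\nu$ from Lemma~\ref{select}, so that every branch of $S$ gives a separated labelling and a tuple in $C$. We claim the following for $t\in S$.
\begin{enumerate}
\item[(a)] If $e(t)=1$, then for $p$-many $u$ there is $t'\supseteq t$ in $S$ with $x_1(t')=x_1(t)u$, $x_2(t')=x_2(t)$, $\lambda(t')\in\{3,4\}$ and $\nu(t')=2$.
\item[(b)] If $e(t)=2$, then for $p$-many $u$ there is $t'\supseteq t$ in $S$ with $x_1(t')=x_1(t)$, $x_2(t')=x_2(t)u$ and $e(t')=1$.
\end{enumerate}
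It suffices to find such a $u$ in an arbitrary $X\in p$. By Lemma~\ref{large}(iii) there is a branch $t\we\bw$ of $S$ with $w_a\in X$ for all finite nonempty $a$. For (b), cut it just before the first label $1$ beyond $t$. For (a), take the first label $2$ beyond $t$ and the last label $1$ preceding it, and cut just before a label $3$ or $4$ lying between them.

Now build three branches of $S$, starting from the root and keeping $x_1$, $x_2$ and $e$ the same at the three current nodes. Apply (a) and (b) alternately, each time with one $u$ for all three nodes. After the $i$th use of (a), the nodes $t_1,t_2,t_3$ have labels $l_1,l_2,l_3\in\{3,4\}$. Before going on to (b), extend each of them by one term so that
$$\N_{x_{l_1}(t_1)}\times\N_{x_{l_2}(t_2)}\times\N_{x_{l_3}(t_3)}\subseteq O_i.$$
This is possible by Lemma~\ref{move}.

The three resulting tuples in $C$ share $x_1$ and $x_2$. Some triple $(l_1,l_2,l_3)$ occurs infinitely often, so the corresponding three points are independent. But they lie in $\cl(x_1,x_2)$, a contradiction.
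\end{proof}

\begin{proposition}\label{rank2}
Every analytic set $C$ of spanned triples is avoidable.
\end{proposition}
\begin{proof}
Suppose that $B(C,\bs)$ is not small, and take $S,\lambda,\nu$ from Lemma~\ref{select}. Let
$$C'=\{(z,z',x,y):(x,y,z)\in C,\ (x,y,z')\in C,\ (z,z')\text{ is independent}\}.$$
This set is analytic. By exchange, its members satisfy $x,y\in\cl(z,z')$.

Consider any $\bw$ such that all condensations of $\bw$ are in $[S]$, and $\bw\notin B(C_1)$, where $C_1$ is the set of spanned pairs. Such $\bw$ form a large set. We shall find disjoint infinite sets $X_1,X_2,Z,Z'\subseteq\omega$ such that
$$(s_1w_{X_1},\,s_2w_{X_2},\,s_3w_Z)\in C,\qquad(s_1w_{X_1},\,s_2w_{X_2},\,s_3w_{Z'})\in C,$$
and an element of $X_1\cup X_2$ lies between any element of $Z$ and any larger element of $Z'$. The pair $(s_3w_Z,s_3w_{Z'})$ is independent since $\bw\notin B(C_1)$. So labelling $Z,Z',X_1,X_2$ by $1,2,3,4$ contradicts Lemma~\ref{sep} for $C'$.

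We grow two nodes $t,t'\in S$, both finite condensations of $\bw$, from the root. An index is \emph{fresh} if it exceeds all indices used so far. A \emph{step of $t$} takes a fresh $i$, puts it into $X_1$, $X_2$, $Z$ or nowhere according as $\lambda(t)$ is $1$, $2$, $3$ or $0$, and appends $w_i$ to $t$. Steps of $t'$ are defined likewise, with $Z'$ in place of $Z$.

At the start of each cycle we have $x_1(t)=x_1(t')$, $x_2(t)=x_2(t')$ and $e(t)=e(t')=e$. The cycle is as follows.
\begin{enumerate}
\item Make steps of $t'$ until $\lambda(t')=e$.
\item Make steps of $t$ until $\lambda(t)=e$ and $\nu(t)\ne e$. Let $a$ be the set of indices put into $X_e$ by these steps.
\item Put a fresh $i$ into $X_e$, and append the single term $w_{a\cup\{i\}}$ to $t'$.
\item Make steps of $t'$ until $e(t')\ne e$. Let $b$ be the set of indices put into $X_e$ by these steps.
\item Append the single term $w_{\{i\}\cup b}$ to $t$.
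\end{enumerate}
Both nodes remain condensations of $\bw$, and hence remain in $S$. Each series of steps terminates, because labels $1$ and $2$ occur infinitely often on every branch. At both nodes, $x_e$ has grown by $w_{a\cup\{i\}\cup b}$, the string $x_{3-e}$ is unchanged, and the value of $e(\cdot)$ has become $3-e$. So we can continue.

In the limit we obtain two branches of $S$, and thus the two triples in $C$. Indices enter $Z$ only in item 2, which is followed at once by item 3. This gives the required separation.
\end{proof}

\section{The case of arbitrary rank: preliminaries}\label{prog}

This section is purely combinatorial. Fix $m\ge1$, the alphabet $J=\{1,\dots,m\}$, and the grid $G=\{0,\dots,m\}^J$. For $I\subseteq J$, let $I^*$ be the set of finite words over $I$, including the empty word. A \emph{$j$-row}, or a row of \emph{direction} $j$, is a set of $m+1$ vertices of $G$ differing only in coordinate $j$. The number of rows is
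$$r=m(m+1)^{m-1}<(m+1)^m=|G|.$$

\begin{definition}
An \emph{instruction} is either a row, or a pair $(v,I)$ with $v\in G$ and $I\subseteq J$. A row \emph{concerns} all its vertices, and $(v,I)$ concerns $v$ only. A \emph{program} is a finite sequence of instructions satisfying:
\begin{enumerate}
\item[$(*)$] if $(v,I)$ occurs, $j\in I$, and $v'\ne v$ lies on the $j$-row $\rho$ through $v$, then some later instruction concerns $v'$, and the first such instruction is $\rho$.
\end{enumerate}
Given a program $\Pi$ and $v\in G$, list the instructions concerning $v$. Replace each $j$-row by $\{j\}$ and each $(v,I)$ by $I^*$. The concatenation product of these sets is denoted by $L_v(\Pi)$. Put $L(\Pi)=\bigcap_vL_v(\Pi)$.
\end{definition}

Informally, each vertex reads its own word. A row makes all its vertices read the same letter. The instruction $(v,I)$ lets $v$ read many letters while its neighbours wait. Programs can be concatenated, and $L_v(\Pi\Pi')=L_v(\Pi)L_v(\Pi')$.

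The induction in the next proof is modelled on the argument of Green and Rees \cite{GR} that finitely generated idempotent semigroups are finite.

\begin{lemma}\label{sync}
Finitely many sets of the form $L(\Pi)$ cover $J^*$.
\end{lemma}
\begin{proof}
An \emph{$I$-program} is one that uses only rows with directions in $I$ and pairs $(v,I')$ with $I'\subseteq I$. We show by induction on $k=|I|$ that finitely many $I$-programs suffice to cover $I^*$. For $k=0$ take the empty program.

Let $k\ge1$. A \emph{round} is a word over $I$ which contains all letters of $I$, while none of its proper initial segments does. If $a_1,\dots,a_k$ are its letters in order of first appearance, it has the form $u_1\cdots u_k$, where $u_l\in a_l\{a_1,\dots,a_l\}^*$ and $u_k=a_k$. By the inductive hypothesis, every round therefore belongs to $L(\Theta)$ for one of finitely many programs
$$\Theta=\Pi_1\cdots\Pi_k,$$
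where $\Pi_l$ is an $\{a_1,\dots,a_l\}$-program beginning with a list of all $a_l$-rows. Choose one such $\Theta$ for each round and call it the \emph{type} of the round.

\smallskip
\emph{Claim. For each type $\Theta$ and $v\in G$ there is an $I$-program $\Theta^v$ with $L_v(\Theta^v)=I^*L_v(\Theta)$, and $L_{v'}(\Theta^v)=L_{v'}(\Theta)$ for all $v'\ne v$.}

\smallskip
Let $H_l$ be the set of vertices which differ from $v$ in at least one of the coordinates $a_{l+1},\dots,a_k$. A row with direction among $a_1,\dots,a_l$ lies inside $H_l$ or is disjoint from it. So the instructions of $\Pi_l$ concerning vertices of $H_l$ form a program $\Pi'_l$, and the others form a program $\Pi''_l$. Put
$$\Theta^v=\Pi'_1\cdots\Pi'_k\ (v,I)\ \Pi''_1\cdots\Pi''_k.$$
We have $H_1\supseteq\dots\supseteq H_k$ and $v\notin H_1$. Hence the list of instructions concerning any vertex is unchanged, except that the list for $v$ now begins with $(v,I)$. Only this new instruction needs to be checked for $(*)$. A vertex $v'\ne v$ on the $a_i$-row through $v$ belongs to $H_l$ exactly when $l<i$. So the first instruction concerning $v'$ after $(v,I)$ is the first one concerning it in $\Pi''_i$, which is its $a_i$-row. This proves the claim.

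\smallskip
Enumerate $G=\{v_1,\dots,v_N\}$. A \emph{block} is a product of $N$ rounds, and its type is the sequence $(\Theta_1,\dots,\Theta_N)$ of their types. For such a type put $\Xi=\Theta_1^{v_1}\cdots\Theta_N^{v_N}$. Then
$$L_{v_i}(\Xi)\supseteq L(\Theta_1)\cdots L(\Theta_{i-1})\,I^*\,L(\Theta_i)\cdots L(\Theta_N).$$
It follows that $L(\Xi)$ contains every block of this type. It also contains every word $bub'$, where $b,b'$ are blocks of this type and $u\in I^*$.

Any word in $I^*$ is a product of blocks, followed by fewer than $N$ rounds, followed by a word omitting some letter of $I$. Form a group running from the first block to the last block of the same type, and repeat with the remaining blocks. The number of groups is at most the number of types of blocks, and each group lies in some $L(\Xi)$. Thus the word has a bounded number of factors, each covered by a program from a fixed finite list. The concatenations of boundedly many of these programs are as required.
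\end{proof}

\section{The case of arbitrary rank: the result}\label{all}

We keep the notation $m,J,G,r$.

\begin{proposition}\label{rankm}
If all $r$-flats of a coanalytic matroid are meager, then every analytic set $C$ of spanned $(m+1)$-tuples is avoidable.
\end{proposition}
\begin{proof}
Suppose that $B(C,\bs)$ is not small. Choose $G_0\subseteq G$ of size $r+1$, and sets $O_i\subseteq\N^{G_0}$ as in Fact~\ref{KU}. We shall construct tuples $(x^v_1,\dots,x^v_{m+1})\in C$, for $v\in G$, such that
\begin{enumerate}
\item[(A)] for $j\in J$, the point $x^v_j$ depends only on the $j$-row through $v$;
\item[(B)] $(x^v_{m+1})_{v\in G_0}\in\bigcap_iO_i$.
\end{enumerate}
By (A), all the points $x^v_{m+1}$ lie in the closure of $r$ points. By (B), $r+1$ of them are independent. This is the desired contradiction.

\smallskip
\emph{The strategy.} Consider an $(m+1)$-labelling. For two positions labelled $m+1$, read the labels between them, omitting $0$ and $m+1$. This gives a word in $J^*$. By Lemma~\ref{sync} and Ramsey's theorem, we can \emph{mark} infinitely many positions labelled $m+1$ so that all the words between consecutive marks lie in a single $L(\Pi)$, where $\Pi$ is from a fixed finite list. A finite union of small sets is small. So we can fix one $\Pi$ such that, for a non-small set of $\bw$, some labelling with $\bx(\bs,\bw,\lambda)\in C$ has such a marking for $\Pi$.

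For each $v\in G$, each word between consecutive marks has a \emph{$v$-parsing} witnessing its membership in $L_v(\Pi)$. This assigns its positions, in weakly increasing fashion, to the occurrences in $\Pi$ of instructions concerning $v$. A $j$-row receives exactly one position, labelled $j$. An instruction $(v,I)$ receives any number of positions, with labels in $I$.

Attach to every position its label, whether it is marked, and the instructions (if any) to which the $v$-parsings, $v\in G$, assign it. These data come from a finite alphabet, and their correctness is a Borel condition. By Lemma~\ref{select} there is a $p$-tree $S$ such that each $t\in S$ determines the data at position $|t|$, and each branch gives correct data and a tuple in $C$.

Call $t\in S$ \emph{marked} if position $|t|$ is marked, and \emph{idle} if it is not marked and $\lambda(t)\in\{0,m+1\}$.

\smallskip
\emph{The construction.} We grow nodes $t_v\in S$, $v\in G$, in cycles. At the start of each cycle,
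\begin{enumerate}
\item[$(\dagger)$] all $t_v$ are marked, and $x_j(t_v)=x_j(t_{v'})$ whenever $v,v'$ lie on the same $j$-row.
\end{enumerate}
Initially all $t_v$ are equal to one marked node.

Begin cycle $i$ by extending each $t_v$ by one term in $S$ so that
$$\prod_{v\in G_0}\N_{x_{m+1}(t_v)}\subseteq O_i.$$
This is possible by Lemma~\ref{move}, since marked positions have label $m+1$. It does not change $x_j(t_v)$ for $j\in J$.

Next use Lemma~\ref{large}(iii) to choose $\bw$ such that $t_v\we\bar c\in[S]$ for every $v$ and every condensation $\bar c$ of $\bw$. A \emph{fresh} string is the first term of $\bw$ not yet used. Now, and immediately after each extension described below, we append fresh strings to any idle $t_v$ until it is no longer idle. Each vertex $v$ also has a \emph{buffer} $b_v$, which is a string, initially empty. Execute the instructions of $\Pi$ in order, as follows.
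\begin{itemize}
\item For a row $\rho$, take one fresh $w$. For each $v\in\rho$, append the single term $b_vw$ to $t_v$, and empty $b_v$.
\item For $(v,I)$, repeat the following as long as the $v$-parsing assigns position $|t_v|$ to this instruction. Let $j=\lambda(t_v)$, and take a fresh $w$. Append $w$ to $t_v$, and replace $b_{v'}$ by $b_{v'}w$ for all $v'\ne v$ on the $j$-row through $v$.
\end{itemize}

We check that this restores $(\dagger)$. Suppose that a string enters $b_{v'}$ through a $j$-row $\rho$. By $(*)$, the next instruction concerning $v'$ is $\rho$. So $t_{v'}$ does not change until $\rho$ empties the buffer, and everything in the buffer has entered through $\rho$. In particular, the terms appended to any $t_v$ form a finite condensation of $\bw$, so $t_v$ stays in $S$. Every repetition above terminates, since otherwise it would produce a branch of $S$ with only finitely many marks.

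By induction along $\Pi$, when we reach an instruction concerning $v$, the node $t_v$ is not idle and has passed exactly those $J$-labelled positions after the last mark which the $v$-parsing assigns to earlier instructions. If the instruction is a $j$-row, it follows that $\lambda(t_v)=j$, so the term $b_vw$ goes to $x_j$. It also follows that all nodes are marked at the end of $\Pi$. All buffers are then empty, by $(*)$.

Finally, fix a $j$-row $\rho$. During the cycle, every $v\in\rho$ has added the same strings to $x_j(t_v)$, in the same order. These are the fresh strings taken for occurrences of $\rho$, and those taken with label $j$ for instructions $(v',I)$ with $v'\in\rho$. So $(\dagger)$ holds again.

In the limit we obtain branches of $S$ whose tuples satisfy (A) and (B).
\end{proof}

\section{The dichotomy theorem}\label{thm}

Put $r(d)=d$ for $d=1,2,\infty$, and $r(d)=d(d+1)^{d-1}$ for $3\le d<\infty$.

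\begin{theorem}\label{main}
Let $A\subseteq\N$ be $\Sigma^1_1$, let $(M_n)_{n<\omega}$ be a $\Delta^1_1$ sequence of matroids on $\N$, and let $(d_n)$ be a recursive sequence in $\{1,2,\dots,\infty\}$. Then at least one of the following holds:
\begin{enumerate}
\item[\rm(I)] $A$ is covered by countably many $\Delta^1_1$ sets, each of which is bounded or is contained in an $r(d_n)$-flat of $M_n$ for some $n$;
\item[\rm(II)] there is a superperfect $P\subseteq A$ which is $d_n$-free in $M_n$ for every $n$.
\end{enumerate}
If all $d_n\in\{1,2,\infty\}$, then exactly one of them holds.

The same is true for a $\Pi^1_1$ sequence of matroids, provided that all $d_n=1$ or that $\MA$ holds.
\end{theorem}

The theorem and its proof relativize to any real parameter. We first need a way to pass from a Polish space to $\N$ that preserves both category and closedness.

\begin{lemma}\label{param}
Let $Y\ne\emptyset$ be Polish and $\varphi:Y\to\N$ continuous, with $\varphi[V]$ unbounded for every nonempty open $V$. Then there is a continuous open $h:\N\to Y$ such that $\varphi\circ h$ is a closed embedding on the body of every even superperfect tree.
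\end{lemma}
\begin{proof}
Fix a complete metric on $Y$. We define nonempty open sets $Y_s$, $s\in\omega^{<\omega}$, starting with $Y$, so that $\overline{Y_{sk}}\subseteq Y_s$ and $Y_{sk}$ has diameter at most $2^{-|s|}$. Given $Y_s$, choose a coordinate $i_s$ at which $\varphi(y)(i_s)$ takes infinitely many values on $Y_s$. Choose the sets $Y_{sk}$ for even $k$ so that $\varphi(y)(i_s)$ is constant on each, with pairwise different values. Choose those for odd $k$ so that they cover $Y_s$. Let $h(x)$ be the point of $\bigcap_iY_{x\res i}$. Then $h$ is continuous and $h[\N_s]=Y_s$.

If $T$ is even, then $\varphi\circ h$ is injective on $[T]$. Suppose that $x_k\in[T]$ and the points $\varphi(h(x_k))$ converge. The tree of initial segments of the $x_k$ is finitely branching, since an infinite branching at $s$ would make $\varphi(h(x_k))(i_s)$ unbounded. So $(x_k)$ has a convergent subsequence. Hence the map is closed on $[T]$.
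\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $r(d_n)=d_n$ for all $n$, then a set $P$ as in (II) meets each flat in (I) in a finite set. As $P$ is not $\sigma$-bounded, the two conditions are incompatible.

The division into cases follows the usual Gandy--Harrington scheme, as in \cite{Kan}. Call a set \emph{elementary} if it is bounded or lies in an $r(d_n)$-flat of some $M_n$. Boundedness, and having rank at most $k$ in $M_n$, are $\Pi^1_1$ on $\Sigma^1_1$ properties, uniformly in $n,k$. By the first reflection theorem (see \cite{HMS}), every elementary $\Sigma^1_1$ set is contained in an elementary $\Delta^1_1$ set. The union $U$ of all elementary $\Delta^1_1$ sets is $\Pi^1_1$, by the standard coding of $\Delta^1_1$ sets.

\smallskip
\emph{Case 1}: $A\subseteq U$. Then (I) holds.

\smallskip
\emph{Case 2}: $A\setminus U\ne\emptyset$. The $\Sigma^1_1$ set $Y=\{x\in A\setminus U:\omega_1^x=\omega_1^{\rm CK}\}$ is nonempty, and it is Polish in the Gandy--Harrington topology \cite[Chapter 1]{Gao}. No nonempty open subset of $Y$ is elementary.

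We claim that every $r(d_n)$-flat $F$ of $M_n$ is meager in $Y$. Since $F$ is coanalytic, it has the Baire property in $Y$. If it is not meager, it is comeager in a nonempty $\Sigma^1_1$ set $V\subseteq Y$. Let $k$ be the rank of $F$. As $V$ is not elementary, the independent tuples in $V^{k+1}$ form a nonempty $\Sigma^1_1$ set $Z$. The Gandy--Harrington topology of $\N^{k+1}$ is Baire, and the coordinate projections are continuous and open for these topologies. So $F^{k+1}$ is comeager in $Z$. Then $F$ contains $k+1$ independent points, which is absurd.

Apply Lemma~\ref{param} to the inclusion $Y\to\N$, and let $M'_n$ be the pullback of $M_n$ by $h$. As $h$ is continuous and open, all $r(d_n)$-flats of $M'_n$ are meager. Let $C_{nm}$ be the set of spanned $(m+1)$-tuples of $M'_n$, where $m=d_n$ if $d_n$ is finite, and $m\ge1$ is arbitrary otherwise. It suffices to find $\bw\in E$ outside all the sets $B(C_{nm})$. Indeed, if $T$ is then given by Lemma~\ref{tree}, the image of $[T]$ under $h$ satisfies (II).

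If the matroids are Borel, so are the $C_{nm}$. They are avoidable by Propositions \ref{rank1}, \ref{rank2} and \ref{rankm}. The union of the sets $B(C_{nm})$ is then null, so it does not cover $E$. If all $d_n=1$, Proposition~\ref{rank1} gives the same for coanalytic matroids.

Finally, assume $\MA$ and let the matroids be coanalytic. Each $C_{nm}$ is a Boolean combination of analytic sets, and hence a union of $\aleph_1$ Borel sets. These are avoidable by the same propositions. So we have to find a point of $E$ outside $\aleph_1$ null sets. Let $\mathbb Q(p)$ be the family of all sets $t\we[S]$, with $S$ a $p$-tree, ordered by inclusion. It is $\sigma$-centered. The conditions disjoint from a given null set are dense, and so are those whose stem $t$ has at least a given length. Take a filter meeting all these dense sets and containing a condition included in $E$. Its intersection is a single point, which is as required.
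\end{proof}

\begin{corollary}
Let $A$ be an analytic subset of a Polish space $X$, and let $M_n$, $n<\omega$, be Borel matroids on $X$. Then either $A$ is covered by a $\sigma$-compact set and countably many flats of the $M_n$, or $A$ includes a closed copy of $\N$ all of whose finite subsets are independent in every $M_n$.
\end{corollary}
\begin{proof}
Embed $X$ in the Hilbert cube, and take its preimage under a continuous map of $2^\omega$ onto the cube. This preimage is homeomorphic to a closed set $Z\subseteq\N$, so we get a closed continuous surjection $\pi:Z\to X$. Pull the matroids back by $\pi$ composed with a retraction of $\N$ onto $Z$. Apply the relativized theorem to $\pi^{-1}[A]$, with all $d_n=\infty$, and take images under $\pi$.
\end{proof}

\section{Counterexamples}\label{cex}

The next lemma adapts the oscillation coding of Veli\v ckovi\'c and Woodin \cite{VW} (compare \cite[\S5]{Br}) so that \emph{all} triples from a Cantor set code the same real.

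\begin{lemma}\label{code}
There are a $\Delta^1_1$ map $F:\N^3\to2^\omega$ and a $\Delta^1_1$ assignment of Cantor sets $K(T,c)\subseteq[T]$ to superperfect trees $T$ and reals $c\in2^\omega$, such that
\begin{enumerate}
\item[\rm(i)] $F(x,y,z)=c$ for all distinct $x,y,z\in K(T,c)$;
\item[\rm(ii)] $\bigcup_cK(T,c)$ is bounded for each $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(u_j)$ be a recursive list of $2^{<\omega}$ in which every string appears infinitely often. A \emph{record} of $x\in\N$ is a value $x(i)$ greater than all earlier values. Given $x,y,z$, list increasingly the numbers which are records of exactly one of them. Replace each number by the name of that point, and contract adjacent equal letters. In the resulting word, a \emph{turn} is a position with two different neighbouring letters, and a \emph{run} is a maximal finite interval of turns. Let $\ell_0<\ell_1<\cdots$ be the lengths of those runs which are longer than all earlier runs. Put $F(x,y,z)(i)=1$ iff $u_{\lceil\ell_k/3\rceil}(i)$ is defined and equals $1$ for almost all $k$.

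We build $K(T,c)$ in stages, always making the least available choice. To \emph{move} a branching node of $T$ is to extend it to another branching node, whose first new entry exceeds all entries used so far in the construction. Stage $0$ has one branching node; put $j_0=0$. At stage $k\ge1$, duplicate each current node and move both copies. This gives $2^k$ incomparable nodes. Choose $j_k>\max(j_{k-1},8^{k+2})$ with $u_{j_k}=c\res k$. Then, for each three-element set $\{\alpha,\beta,\gamma\}$ of current nodes in turn, move its members in the order
$$\beta\,(\alpha\beta\gamma)^{j_k}\,\beta.$$
The limit is a Cantor set $K(T,c)$. The nodes of stage $k$ have length at least $k$ and depend only on $T$ and $c\res k$. This gives (ii).

Distinct $x,y,z\in K(T,c)$ pass through different nodes from some stage on. From then on, their word lists the order of the moves of these nodes, with repetitions contracted. At stage $k$, the displayed pattern for their own three nodes gives a run of length exactly $3j_k-2$. Between this run and the corresponding run of stage $k+1$, the word splits into at most
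$$\binom{2^k}3+\binom{2^{k+1}}3+5\le8^{k+1}$$
pieces, each using at most two letters. A turn cannot be interior to such a piece. So there are at most $2\cdot8^{k+1}<3j_k-2$ turns there. Thus, apart from finitely many terms, the sequence $(\ell_k)$ consists of the numbers $3j_k-2$. This gives (i).
\end{proof}

Below we identify trees with elements of $2^\omega$.

\begin{theorem}\label{ex1}
For each finite $d\ge3$ there is a $\Delta^1_1$ matroid on $\N$ whose $d$-flats are all compact, and such that every superperfect set includes an uncountable $d$-flat. In particular, both {\rm(I)} and {\rm(II)} of the Introduction fail for $A=\N$.
\end{theorem}
\begin{proof}
Let $\mathcal K$ be the family of all sets $K(T,T)$. Any three points of $K(T,T)$ determine $T$, so distinct members of $\mathcal K$ share at most two points. Declare a set independent if it has at most $d$ elements, or has $d+1$ elements and lies in no member of $\mathcal K$. This is a $\Delta^1_1$ condition, since $F$ computes the only possible $T$.

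To check exchange, let $|X|=d$ and $|Y|=d+1$, and suppose that $X\cup\{y\}$ is dependent for every $y\in Y\setminus X$. As $d\ge3$, only one member of $\mathcal K$ includes $X$. It then includes $Y$, so $Y$ is dependent.

Each member of $\mathcal K$ is a $d$-flat, and all other $d$-flats are finite.
\end{proof}

Thus for $3\le d<\infty$ the least value that can replace $r(d)$ in Theorem~\ref{main} lies between $d+1$ and $d(d+1)^{d-1}$. We do not know this value.

The next construction uses the familiar device of making an object in $L$ coanalytic by coding a witness into it; compare \cite{AM}.

\begin{theorem}\label{ex2}
Assume $V=L$. There is a $\Pi^1_1$ matroid on $\N$ whose flats are all compact, and such that no superperfect set is $2$-free.
\end{theorem}
\begin{proof}
List the superperfect trees as $T_\xi$, $\xi<\omega_1$, in the order $<_L$. Let $T'_\xi$ be the $<_L$-least superperfect subtree of $T_\xi$ whose body misses $K(T'_\eta,c)$ for all $\eta<\xi$ and all $c$. It exists because, by Lemma~\ref{code}(ii), only a $\sigma$-bounded set has to be avoided. This recursion is $\Sigma_1$ over $L_{\omega_1}$, so $\{T'_\xi:\xi<\omega_1\}$ is $\Sigma^1_2$. By $\Pi^1_1$ uniformization it is the projection of a uniform $\Pi^1_1$ set $Z\subseteq2^\omega\times2^\omega$.

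The sets $K(T,T\oplus c)$, $(T,c)\in Z$, are pairwise disjoint, and every superperfect set includes one of them. Declare a finite set independent if it has at most two points in each of them. This is a matroid with compact flats. A set is dependent iff it contains distinct $x,y,z$ such that, writing $F(x,y,z)=T\oplus c$, we have $(T,c)\in Z$ and $x,y,z\in K(T,T\oplus c)$. This condition is $\Pi^1_1$.
\end{proof}

Together with Theorem~\ref{main}, this shows that the dichotomies for coanalytic matroids with $d=2$ and with $d=\infty$ are independent of ZFC. We have not determined how much of $\MA$ they require.

\section{OD matroids in Solovay's model}\label{sol}

In this section the universe is the extension of $L$ by the Levy collapse of an inaccessible cardinal \cite{So}. We use the following standard properties, where $c$ is any real.
\begin{enumerate}
\item[(S1)] $\omega_1$ is inaccessible in $L[c]$. Every real lies in a $\mathrm{Coll}(\omega,\alpha)$-generic extension of $L[c]$, for all sufficiently large $\alpha<\omega_1$.
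\item[(S2)] For each $\OD(c)$ set $X$ of reals there is a formula $\psi$, with ordinals and $c$ as parameters, such that $x\in X$ iff $L[c,x]\models\psi(x)$.
\item[(S3)] $\OD(c)$ sets have the Baire property. Consequently, by Kuratowski--Ulam, the union of an $\OD(c)$ well-ordered sequence of meager sets is meager.
\end{enumerate}

\begin{theorem}\label{solovay}
In the Solovay model, let $A\subseteq\N$ be $\OD$, and let $(M_\xi,d_\xi)_{\xi<\kappa}$ be an $\OD$ sequence, of any length, of matroids on $\N$ and values $d_\xi\in\{1,2,\infty\}$. Then exactly one of the following holds:
\begin{enumerate}
\item[\rm(I)] every point of $A$ lies in an $\OD$ compact set or in an $\OD$ $d_\xi$-flat of some $M_\xi$;
\item[\rm(II)] there is a superperfect $P\subseteq A$ which is $d_\xi$-free in every $M_\xi$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{solp}
For each real $c$ there is a suitable $p$ such that all $\OD(c)$ subsets of $W^\omega$ are measurable, the union of all null $\OD(c)$ sets is null, and Lemma~\ref{select} holds for $\OD(c)$ sets $R$.
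\end{lemma}
\begin{proof}
Let $p_0$ be suitable in $L[c]$. The ultrafilters containing $p_0$ and all open dense sets form a closed subsemigroup of $\beta W$, since $p_0$ is idempotent in $L[c]$. It is nonempty, since the members of $p_0$ are somewhere dense. Let $p$ be an idempotent in it.

Let $\mathbb Q$ be the forcing $\mathbb Q(p_0)$ of $L[c]$, and let $\Gamma$ be the set of sequences $\mathbb Q$-generic over $L[c]$. The conditions containing a given sequence form a filter. So $\Gamma$ is the intersection of the sets $\bigcup D$, over the countably many open dense $D\subseteq\mathbb Q$ in $L[c]$. In particular it is Borel.

We claim that the complement of $\Gamma$ is null. Given $D$, work in $L[c]$. Let $t$ have rank $0$ if it is the stem of a condition in $D$, and rank at most $\alpha$ if $p_0$-many of its successors have rank below $\alpha$. Every $t$ has a rank, since otherwise there would be a condition with stem $t$, all of whose nodes above $t$ are unranked, and it would have no extension in $D$. By induction on the rank, $(\bigcup D)_t$ is large with respect to $p$. The claim follows from Lemma~\ref{large}(ii).

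By (S2) and the forcing theorem, every $\OD(c)$ set agrees on $\Gamma$ with the union of a set of conditions belonging to $L[c]$. These traces on $\Gamma$ are Borel, and there are only countably many of them. This gives the first two assertions.

Now let $R$ be $\OD(c)$. For $\bw\in\Gamma$ in its projection, take the least infinite $\alpha$ such that some $\mathrm{Coll}(\omega,\alpha)$-generic extension of $L[c,\bw]$ contains a $y$ with $(\bw,y)\in R$. There are only countably many traces, so these ordinals have a bound $\beta<\omega_1$. Let $R'$ consist of the pairs $(\bw,y)\in R$ with $y\in L[c,\bw,g]$, for some $g$ such that $(\bw,g)$ is $\mathbb Q\times\mathrm{Coll}(\omega,\beta)$-generic over $L[c]$. This forcing has only countably many conditions and nice names for reals in $L[c]$. Hence $R'$ is analytic, by (S2). Its projection agrees with that of $R$ on $\Gamma$, so Lemma~\ref{select} can be applied to $R'$.
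\end{proof}

\begin{proof}[Proof of Theorem~\ref{solovay}]
Compact sets are meager in a superperfect set, so (I) and (II) are incompatible by (S3).

Suppose that the $\OD$ set $H$ of points of $A$ violating (I) is nonempty. By (S1) and (S2), there are $\alpha<\omega_1$, a name $\tau\in L$ and a condition $q\in\alpha^{<\omega}$ such that $\tau[g]\in H$ for every $\mathrm{Coll}(\omega,\alpha)$-generic $g\supset q$ over $L$. These $g$ form a nonempty $G_\delta$ subset $Y$ of $\alpha^\omega$, and $\varphi(g)=\tau[g]$ is a continuous $\OD$ map from $Y$ to $H$. The image of a nonempty basic open subset of $Y$ is an $\OD$ subset of $H$, so it is unbounded.

Suppose that the preimage of some $d_\xi$-flat of $M_\xi$ is comeager in a nonempty basic open set $V$. Among such flats, for this $\xi$ and $V$, take one of least rank. It is unique, since two distinct flats of equal rank intersect in a flat of smaller rank. So it is $\OD$. But it meets $H$, a contradiction. By (S3), all these preimages are therefore meager.

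Take $h$ from Lemma~\ref{param}, and let $c$ code the continuous map $\varphi\circ h$. The pullback $M'_\xi$ of $M_\xi$ by this map is $\OD(c)$, and its $d_\xi$-flats are meager. Choose $p$ by Lemma~\ref{solp}. The proofs of Propositions \ref{rank1}, \ref{rank2} and \ref{rankm} use definability only through Facts \ref{KU} and \ref{UE} and Lemma~\ref{select}. By (S3) and Lemma~\ref{solp}, they now apply to $\OD(c)$ matroids and relations.

So the sets $B(C_{\xi m})$, defined for $M'_\xi$ as in the proof of Theorem~\ref{main}, are null. They are $\OD(c)$, so their union is null too. Choose $\bw\in E$ outside this union, and take $T$ from Lemma~\ref{tree}. The image of $[T]$ under $\varphi\circ h$ satisfies (II).
\end{proof}

\end{document}
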